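# Networks of integrate-and-fire neurons with arbitrary weights: Mean-field theory beyond the $1/N$ scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** When synaptic weights are of order $1/N$, a large network of stochastic integrate-and-fire neurons follows a deterministic population equation, whatever its structure. For weights of order $1/\sqrt N$, mean-field theory has mostly depended on drawing the weights from a random ensemble. Is scaling alone sufficient in that regime too? We consider a fixed weight matrix and assume only a bound on its spectral norm. We prove that every such network is approximated, neuron by neuron and uniformly in $N$, by a network of bounded degree driven by a self-consistent Gaussian field. We then give closed equations, with a unique solution, in which each neuron receives a mean input, a Gaussian field and a retarded echo of its own spikes. They give the laws of the spike trains and their full covariance matrix whenever the propagator they produce has few large entries. This criterion holds for diluted, reciprocal, Hebbian and rotation-invariant weights, with arbitrary bounded low-rank additions, and for deterministic Paley matrices. The proof combines a dimension-free estimate on the backward equation with a central limit theorem for iterations of a deterministic matrix.

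## 1. Introduction

### 1.1. General motivation

Mean-field equations link models of single neurons to the activity of populations. Their derivation usually starts from a symmetry: the neurons are exchangeable, arranged in space, or connected at random. Jabin, Schmutz and Zhou [JSZ] asked whether the size of the weights could replace all such hypotheses. For weights of order $1/N$ they showed that it can. The input of each neuron becomes deterministic, and the limit is a spatially-extended PDE.

Much of theoretical neuroscience concerns stronger synapses, of order $c^{-1/2}$ for a neuron with $c$ partners [vVS, BR]. The input then keeps fluctuations of order one, and loops in the network return to each neuron an echo of its own spikes. Dynamical mean-field theory describes these effects for random ensembles. It does not say what happens for a given matrix, such as a measured or a learned one.

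We answer the question of [JSZ] at this scale. Our only condition on the size of the weights is a bound on the spectral norm. It allows weights of order $1/N$, signed weights of order $1/\sqrt N$, weights of order one on a sparse graph, and mixtures of these. We show that three ingredients always suffice to describe the input of a neuron: a deterministic drive, a Gaussian field, and the spike trains of boundedly many partners.

### 1.2. Model: Networks with bounded spectral norm

We use the integrate-and-fire neurons with escape noise of [JSZ]. On a time interval $[0,T]$, the potentials $X^i$ and the spike counts $Z^i$, $1\le i\le N$, solve

$$
dX^i_t=b(X^i_t)\,dt+\sum_kJ_{ik}\,dZ^k_t-X^i_{t-}\,dZ^i_t,\qquad
Z^i_t=\int_{(0,t]\times\mathbb R_+}\mathbf 1_{\{y\le f(X^i_{s-})\}}\,\Pi^i(ds,dy).\tag{1}
$$

The $\Pi^i$ are independent Poisson measures of unit intensity. The matrix $J$ and the initial potentials are deterministic and arbitrary. If they are random, our results apply conditionally on them.

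**Assumptions 1.** The functions $f$ and $b$ are $C^4$, with bounded derivatives of orders one to four, and $0<\inf f\le\sup f=:\bar f<\infty$. The matrix $J$ has zero diagonal and spectral norm $\|J\|\le L$.

These assumptions hold throughout. They allow the leaky drift $b(x)=b_0-x$, and $L$ need not be small.

### 1.3. Main results: Mean-field description at fixed connectivity

#### General notations

We write $|v|$ for the Euclidean norm and $|v|_N=N^{-1/2}|v|$. For a matrix $A$, we denote its diagonal and off-diagonal parts by $\operatorname{diag}A$ and $\operatorname{off}A$, and set

$$
\|A\|_q=\Big(\frac1N\sum_{i,k}|A_{ik}|^q\Big)^{1/q},\qquad q=2,4 .
$$

Thus $\|AB\|_2\le\|A\|\|B\|_2$ and $\|A\|_4^2\le\|A\|\|A\|_2$. If all entries are of order $N^{-1/2}$, then $\|A\|_2$ is of order one and $\|A\|_4$ is small. A sequence of matrices is *bounded* if its spectral norms are.

A *kernel* is a matrix-valued function $\kappa(t,s)$, $s\le t$, acting on paths by $(\kappa x)_t=\int_0^t\kappa(t,s)x_s\,ds$. Matrices act pointwise in time, and products denote compositions. A kernel is *regular* with constant $C$ if $\|\kappa(t,u)\|\le C$ and $\|\kappa(t,u)-\kappa(s,u)\|\le C(t-s)$ for all $s\le t$ and almost every $u$ where these are defined. If $\Gamma$ is the covariance function of a process $\xi$, then $K\Gamma K^\top$ denotes that of $K\xi$.

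The grid with $n$ steps is $t_l=l\delta$, where $\delta=T/n$. A *step path* is constant on each $[t_l,t_{l+1})$ and vanishes at time $0$. A causal operator applied to step paths and read at grid times is a block lower triangular matrix.

#### Effective networks

**Definition.** An *effective network* is given by a deterministic path $m$ in $\mathbb R^N$, a centered Gaussian process $G$ with bounded covariance $Q(t,s)=\mathbb E\,G_tG_s^\top$, and an operator $\rho$. Each of $m$ and $G$ vanishes at $0$ and is continuous or a step path. Given $G$, the processes $(\hat X,\hat Z)$ solve (1) with the integrated input $JZ$ replaced by

$$
\hat H=m+G+\rho\hat Z.\tag{2}
$$

We consider two kinds of operators $\rho$.

- The network is *diagonal* if $\rho$ is a regular diagonal kernel.
- It has *degree $d$* on the grid with $n$ steps if $(\rho z)_t=\sum_{1\le q\le l}\rho_{lq}z_{t_q}$ for $t\in[t_l,t_{l+1})$, where each $\rho_{lq}$ has at most $d$ nonzero entries per row and per column, all bounded by $d$.

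Let $r=\mathbb E\hat Z$. Let $\chi$ be the mean response kernel, so that $\chi v$ is the derivative of $r$ when $m$ is perturbed in the direction $v$. The part of the spike trains that this response does not explain is

$$
\xi=\hat Z-r-\chi G,\qquad \Gamma(t,s)=\mathbb E\,\xi_t\xi_s^\top.\tag{3}
$$

The *mean-field equations* relate these objects to $J$ through a propagator $K$:

$$
m=(J-\rho)r,\qquad K=(J-\rho)(I+\chi K),\qquad Q=K\Gamma K^\top.\tag{4}
$$

If we had $G=K\xi$, the first two equations would give $\hat H=J\hat Z$, which is the true network. The third replaces $K\xi$ by a Gaussian process with the same covariance. One can hope to justify this if $K$ has no large entries, and the role of $\rho$ is to remove them.

A *test function* for a set $S$ of neurons is a measurable function $\phi_S$ of their potentials at one time and of their entire spike trains. It is $C^2$ in the potentials, and it is bounded by $1$ together with its first and second partial derivatives in them. We measure the error by

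$$
\mathcal E_p=\sup\frac1N\sum_{S\in\mathcal S}\big|\mathbb E\phi_S(X^S_t,Z^S)-\mathbb E\phi_S(\hat X^S_t,\hat Z^S)\big|.\tag{5}
$$

The supremum is over $t\le T$, over families $\mathcal S$ of disjoint sets of at most $p$ neurons, and over test functions.

**Theorem 1 (all networks).** *For every $\varepsilon>0$ and $p\ge1$ there are $n$ and $d$, depending only on $\varepsilon,p,L,T,f,b$, with the following property. For every $N$, every $J$ and all initial potentials, there is an effective network of degree $d$ on the grid with $n$ steps such that*

$$
\mathcal E_p\le\varepsilon .
$$

*At the grid times, it satisfies the first and third equations of (4), for a block lower triangular $K$ with $\|K_{lq}\|_4\le\varepsilon$. Each block of the second equation holds up to an error $\varepsilon$ in the norm $\|\cdot\|_2$.*

The next theorem identifies a large class of networks in which the only partner that a neuron needs is itself.

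**Theorem 2 (closed equations).** *For every $N$, every $J$ and all initial potentials, the equations (4), together with*

$$
\operatorname{diag}K=0,
$$

*have a unique solution in which the effective network is diagonal, $m$ and $G$ are continuous, and $\kappa=K-J$ is a bounded kernel. Set*

$$
\iota=\|J\|_4+\sup_{t\le T}\int_0^t\|\kappa(t,s)\|_4\,ds,\qquad R=I+\chi K.\tag{6}
$$

*For each $p$ there is a function $\omega$, depending only on $p,L,T,f,b$, with $\omega(x)\to0$ as $x\to0$, such that*

$$
\mathcal E_p+\sup_{s,t\le T}\big\|\operatorname{Cov}(Z_t,Z_s)-(R\Gamma R^\top)(t,s)\big\|_2\le\omega(\iota).\tag{7}
$$

The number $\iota$ is computed from the mean-field equations, so the theory carries its own test of validity. The covariance estimate sees individual pairs of neurons: errors of order $N^{-1/2}$ in all entries would contribute a quantity of order one to (7).

Some condition like the smallness of $\iota$ is necessary. Take $f\equiv1$, $b\equiv0$, zero initial potentials, and neurons connected in pairs with weight one. The true potentials are then integers, while the effective ones have densities.

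Both theorems give information on the empirical measure and on individual trajectories.

**Corollary 1.** *There is $C=C(L,T,f,b)$ such that, for test functions $\phi_i$ of one neuron,*

$$
\mathbb E\Big|\frac1N\sum_i\phi_i(X^i_t,Z^i)-\frac1N\sum_i\mathbb E\phi_i(\hat X^i_t,\hat Z^i)\Big|\le\mathcal E_1+\frac C{\sqrt N}.
$$

*If $\mathcal E_p\le\varepsilon^2/p$, there is an exceptional set of at most $\varepsilon N$ neurons such that, for any $p$ neurons outside it, the joint laws of the true and effective spike trains are within $\varepsilon$ in total variation.*

To verify the criterion in advance, put

$$
w_j(A)=\sup\big\|\operatorname{off}(AD_1A\cdots D_{j-1}A)\big\|_4 ,
$$

where the supremum is over diagonal matrices with $\|D_a\|\le1$. Call a bounded sequence *incoherent* if $w_j\to0$ for every $j$.

**Corollary 2.**

*(i) If $J$ is incoherent, then $\iota\to0$, uniformly in the initial potentials.*

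*(ii) Incoherence is preserved by forming a fixed polynomial in the matrix and in bounded diagonal matrices, by removing the diagonal, and by taking a principal submatrix of proportional size. It is also preserved by adding any bounded sequence $E$ with $\|E\|_2\to0$, in particular one of rank $o(N)$.*

*(iii) In each of the following cases, $\|A\|\le C$ with probability tending to one, and $w_j(A)\to0$ in probability for every $j$.*

- *(a) The diagonal of $A$ is zero, and the pairs $(A_{ik},A_{ki})$, $i<k$, are independent and centered. Moreover $|A_{ik}|\le a_N=O((\log N)^{-1/2})$ and $\max_i\sum_k\mathbb E(A_{ik}^2+A_{ki}^2)=O(1)$.*
- *(b) $A=OA_0O^\top$, where $O$ is a Haar orthogonal matrix and $A_0$ is any bounded deterministic sequence.*

*(iv) Let $N\equiv1\pmod 4$ be prime, and let $\sqrt N J_{ik}$ be the Legendre symbol of $i-k$. If all initial potentials are equal, then $\iota=O(N^{-1/4})$.*

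Case (a) allows any variance profile, any degree of reciprocity, and dilution down to logarithmic degrees. Hebbian weights $\operatorname{off}(\Xi\Xi^\top/N)$, with $O(N)$ patterns of independent signs, follow by applying (ii) to $N^{-1/2}\begin{pmatrix}0&\Xi\\ \Xi^\top&0\end{pmatrix}$. The additions in (ii) and the initial potentials may depend on the random weights. For weights of order $1/N$, the terms $\rho$ and $Q$ vanish as $N\to\infty$ (see Appendix A.1). The input reduces to $Jr$, as in the equation of [JSZ].

Our results concern a fixed time interval and give no rate for $d$ or $\omega$. We do not average the equations over an ensemble of weights. The spectral bound excludes tightly balanced networks, whose mean connectivity has a diverging norm, and our hypotheses on $f$ are stronger than those of [JSZ].

### 1.4. Previous works

The exchangeable limit of (1) was obtained in [DGLP, FL]. Non-exchangeable limits were proved in [JPS, JZ] for small weights with bounded absolute row and column sums, and in [JSZ] for dense weights. In all these limits the input is deterministic. For jump processes on sparse graphs, the limit is a system on the local limit of the graph [GR].

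Dynamical mean-field theory at the scale $1/\sqrt N$ goes back to [SZ]. Rigorous results include [BAG] for Langevin dynamics and [Gru] for Glauber dynamics with Gaussian couplings. Universality for rate networks with independent couplings is proved in [Tou]. Diffusions with orthogonally invariant couplings are treated in [FMWW]. These proofs use the randomness of the matrix.

Three lines of work are closest to ours.

(I) The choice of a reaction term adapted to the given matrix is the idea of the adaptive TAP equations of Opper and Winther [OW]. Clark [Cla] and Wakhloo [Wak] derived covariance formulas at fixed connectivity for random rate networks. Wakhloo and Mizera [WM] did so for stationary spiking networks with random plus low-rank weights, by cavity and diagrammatic expansions. With $\Sigma=(I+\chi\rho)^{-1}\chi$, we have $R=(I-\Sigma J)^{-1}(I+\chi\rho)^{-1}$. Hence (7) is a rigorous, finite-time counterpart of their formula, for deterministic weights.

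(II) Iterations with divergence-free nonlinearities come from approximate message passing [MP, ÇO]. Their Gaussian limit was proved for semi-random and generalized invariant matrices in [DLS, WZF]. Gorini, Jones, Kunisky and Pesenti [GJKP] treat finitely many polynomial iterations of delocalized deterministic symmetric matrices. Our Proposition 3 belongs to this family. It allows nonsymmetric matrices, nonlinearities that depend on a neighborhood, and correlated Gaussian fields. Its proof uses the second order Poincaré inequality [Cha, NPR].

(III) Passing from such iterations to continuous time by discretization is the strategy of [CCM], which relies on the stability of trajectories. That stability is unavailable here. A change of size $\epsilon$ in the inputs alters of the order of $\epsilon N$ spikes, which changes the inputs by $\sqrt\epsilon$. This is the microscopic chaos described in [vVS]. We prove stability of laws instead, by a martingale representation related to that of [FPT].

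The splitting into a sparse and a delocalized part in Theorem 1 is in the spirit of regularity lemmas. To our knowledge, no mean-field description of all spiking networks with bounded spectral norm was previously available.

## 2. Preliminaries

In Sections 2.1 and 2.2, constants depend on $T,f,b,p$. For networks of degree $d$ they also depend on $n$ and $d$. They never depend on $N$, on $m$, on the initial potentials, or on a diagonal $\rho$.

### 2.1. Dependence of a neuron on its input

Given a càdlàg input $h$ and a spike train $z$, identified with its counting function, define the potential by

$$
\mathsf X_t(h,z)=h_t-h_\tau+\int_\tau^tb(\mathsf X_s)\,ds,\tag{8}
$$

where $\tau$ is the last spike in $(0,t]$. Before the first spike, $\tau=0$ and $-h_\tau$ is replaced by the initial potential. In (1), we have $X^i=\mathsf X((JZ)^i,Z^i)$. Put

$$
\lambda_t(h,z)=f(\mathsf X_{t-}(h,z)),\qquad
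\mathcal L_t(h,z)=\exp\Big(\int_0^t\log\lambda_s\,dz_s+\int_0^t(1-\lambda_s)\,ds\Big).
$$

Let $\pi$ be the law of the unit Poisson process. A network whose inputs $h^i$ are causal functions of the spike trains has density $\prod_i\mathcal L_t(h^i,z^i)$ with respect to $\pi^{\otimes N}$. Differentiating (8) in $h$ and using Gronwall's lemma gives

$$
|D\mathsf X_t[v]|\le C\Big(|v_t|+|v_\tau|+\int_0^t|v_s|\,ds\Big),\qquad |D^2\mathsf X_t[v,v]|\le C\sup_{s\le t}|v_s|^2,\tag{9}
$$

where $v_\tau$ is omitted before the first spike.

In a diagonal network, set $\mathcal N(i)=\{i\}$. In a network of degree $d$, let $\mathcal N(i)$ be the ball of radius $n+1$ around $i$ in the undirected graph of nonzero entries of the $\rho_{lq}$. Influence crosses at most one edge per grid time. Therefore $(\hat X^i,\hat Z^i)$ is determined by the $G^k$ and $\Pi^k$ with $k\in\mathcal N(i)$. Write $\mathcal N(S)=\bigcup_{i\in S}\mathcal N(i)$. A matrix is *local* if it is supported on pairs whose neighborhoods intersect. A local matrix with bounded entries has bounded norm.

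Let $\mathfrak m_j$ be the $j$-th moment measure of $\pi$. It is the sum, over partitions of $j$ variables, of the Lebesgue measures on the corresponding diagonals of $[0,T]^j$. Its one-dimensional marginals have bounded densities.

**Lemma 1.** *Let $|S|\le p$. Let $\varphi$ be a function of the spike trains in $S$ up to time $t$, bounded by $\prod_{i\in S}(1+z^i_t)^2$. The partial derivatives of order $j\le3$ of*

$$
\bar\varphi(g)=\mathbb E[\varphi(\hat Z^S)\mid G=g]
$$

*are measures dominated by $C\mathfrak m_j$ on $[0,t]^j$. For a test function of $(\hat X^S_t,\hat Z^S)$, the derivatives of orders one and two are dominated by measures of mass at most $C$ that do not depend on $S$, $g$ or the function. Finally, the derivative of $\bar Z(g)=\mathbb E[\hat Z\mid G=g]$, and hence its mean $\chi$, is a local kernel, regular with a constant $C_0$.*

*Proof.* Call a measure on $[0,t]^j$ elementary if it is obtained by splitting the variables into groups and giving each group a common value, either fixed or Lebesgue distributed. We have

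$$
D\mathsf X_t[v]=v_t-v_\tau+\int_\tau^tb'(\mathsf X_s)\,D\mathsf X_s[v]\,ds .
$$

Higher derivatives solve the same linear equation, with products of lower derivatives as sources. By induction, $D^j\mathsf X_t$ is dominated by $C$ times the sum of the elementary measures whose fixed values are $t$ or $\tau$. Since $f$ is bounded above and below, $D^j\mathcal L_t$ is dominated by $C^{1+z_t}$ times the sum of those whose fixed values are spike times. Left limits play no role, because $\pi$-almost surely no spike falls on a discontinuity of the input.

To compute $\bar\varphi$ we may delete the neurons outside $\mathcal N(S)$. It is then the Poisson integral of

$$
\varphi\prod_{k\in\mathcal N(S)}\mathcal L_t\big(m^k+g^k+(\rho z)^k,z^k\big).
$$

Differentiate under the integral. The Mecke formula turns each spike time into a Lebesgue variable, which gives the bound $C\mathfrak m_j$. For a test function we use $\mathcal L_T$, and the dependence on the potentials only adds the fixed value $t$. For $\varphi=z^i_t-z^i_s$, the same computation bounds the density of $D\bar\varphi$ at $u$ by $C(t-s+\mathbf 1_{(s,t]}(u))$. This proves the last assertion. ∎

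### 2.2. Dependence of an effective network on its parameters

For paths, kernels and covariances respectively, set

$$
[m]_t=\sup_{s\le t}|m_s|_N,\qquad[\rho]_t=\sup_{u\le t}\int_0^u\|\rho(u,s)\|_2\,ds,\qquad[Q]_t=\sup_{s,s'\le t}\|Q(s,s')\|_2 .
$$

**Lemma 2.** *Suppose that $\|Q(t,t)\|\le A$ for all $t$.*

*(i) We have*

$$
\|\Gamma(t,t)\|\le C\Big(1+\int_0^t\|Q(u,u)\|\,du\Big),\qquad\|\operatorname{Cov}(\xi_t-\xi_s)\|\le C(1+A)|t-s|.\tag{10}
$$

*(ii) Consider two effective networks satisfying this bound, either both diagonal or with the same $\rho$. Denoting differences by $\Delta$,*

$$
[\Delta r]_t+[\Delta\chi]_t+[\Delta\Gamma]_t\le C_A\int_0^t\big([\Delta m]_u+[\Delta\rho]_u+[\Delta Q]_u\big)\,du.\tag{11}
$$

*(iii) If they have the same $m$ and $\rho$, the distance (5) between them is at most $C[\Delta Q]_T$.*

*Proof.* (i) Write $\xi$ as the sum of the uncorrelated processes $\hat Z-\bar Z(G)$ and $\bar Z(G)-r-\chi G$. An increment of the first over $[s,t]$ has a local covariance matrix with entries $O(t-s)$. For the second, use the Gaussian Poincaré inequality

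$$
\operatorname{Var}\Psi(G)\le\mathbb E\iint D\Psi(du)^\top Q(u,u')\,D\Psi(du').
$$

By Lemma 1, the covariance of its increment has norm at most

$$
C\Big(\int_0^t\big(t-s+\mathbf 1_{(s,t]}(u)\big)\|Q(u,u)\|^{1/2}du\Big)^2 .
$$

This proves (10). The same argument gives $\|\operatorname{Cov}\bar Z_t(G)\|\le CA$.

(ii) Interpolate linearly between the parameters, with interpolation variable $\theta$. Gaussian integration by parts gives $\frac d{d\theta}\mathbb E\bar\varphi=\mathbb E\,\mathcal A\bar\varphi$, where

$$
\mathcal A=\partial_\theta+\frac12\sum_{j,k}\iint\Delta Q^{jk}(u,u')\,D_jD_k(du,du').
$$

Here $\partial_\theta$ differentiates the inputs in the direction $\Delta m+\Delta\rho\,z$. The $j$-th coordinate of this direction at time $u$ is at most $(1+z^j_u)e_j(u)$, where

$$
e_j(u)=|\Delta m^j_u|+\int_0^u|\Delta\rho^{jj}(u,s)|\,ds.
$$

The proof of Lemma 1 therefore gives

$$
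|\mathcal A\bar\varphi|\le\epsilon_S:=C\sum_{j\in\mathcal N(S)}\int_0^te_j(u)\,du+C\sum_{j,k\in\mathcal N(S)}\int_{[0,t]^2}|\Delta Q^{jk}|\,d\mathfrak m_2 .
$$

Let $S$ range over singletons and over pairs with intersecting neighborhoods. Each index occurs boundedly often. By Minkowski's inequality and the bound on the marginals of $\mathfrak m_2$, the quantity $(N^{-1}\sum_S\epsilon_S^2)^{1/2}$ is at most the right side of (11). This treats $r$ and the local matrix $\mathbb E\operatorname{Cov}(\hat Z\mid G)$. The same argument with one more derivative, using $\mathfrak m_2$ and $\mathfrak m_3$, treats $\chi$.

Integration by parts also gives $\operatorname{Cov}(\hat Z,G)=\chi Q$. Hence

$$
\Gamma=\mathbb E\operatorname{Cov}(\hat Z\mid G)+\operatorname{Cov}\bar Z-\chi Q\chi^\top.
$$

The difference of the last terms is bounded by $C_A[\Delta\chi]_t+C\int_0^t[\Delta Q]_u\,du$. For the middle term and $s,s'\le t$, the derivative of $\operatorname{Cov}(\bar Z^i_s,\bar Z^k_{s'})$ is

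$$
\operatorname{Cov}(\mathcal A\bar Z^i_s,\bar Z^k_{s'})+\operatorname{Cov}(\bar Z^i_s,\mathcal A\bar Z^k_{s'})+\mathbb E\big(D\bar Z\,\Delta Q\,D\bar Z^\top\big)_{ik}(s,s').
$$

The third matrix has $\|\cdot\|_2$ norm at most $C\int_0^t[\Delta Q]_u\,du$. For the first,

$$
\sum_k\operatorname{Cov}(\mathcal A\bar Z^i_s,\bar Z^k_{s'})^2\le\epsilon_{\{i\}}^2\,\|\operatorname{Cov}\bar Z_{s'}\|\le CA\,\epsilon_{\{i\}}^2,
$$

and the second is symmetric. This proves (11).

(iii) Apply the interpolation to each $\phi_S$, using the dominating measure for test functions. Then sum over the disjoint sets $S$ by the Cauchy–Schwarz inequality. ∎

### 2.3. Gaussian approximation and splitting of weight matrices

The first lemma is a form of the second order Poincaré inequality [Cha, NPR]. We write $W_2$ for the quadratic Wasserstein distance.

**Lemma 3.** *Let $F_1,\dots,F_p$ be $C^2$ functions of a standard Gaussian vector $U$, with $|\nabla F_a|\le\Lambda$ and $\mathbb E\|\nabla^2F_a\|^2\le\theta^2$. The $W_2$ distance between $F$ and a Gaussian vector with the same mean and covariance tends to zero with $\theta$, at a rate depending only on $p$ and $\Lambda$.*

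*Proof.* With $U'$ an independent copy of $U$, put

$$
T_{ac}=\int_0^1\big\langle\nabla F_a(U),\,\mathbb E'\nabla F_c(sU+\sqrt{1-s^2}\,U')\big\rangle\,ds.
$$

Integration by parts gives $\operatorname{Cov}(\Psi(F),F_c)=\sum_a\mathbb E[\partial_a\Psi(F)T_{ac}]$. In particular $\mathbb ET_{ac}=\operatorname{Cov}(F_a,F_c)$. The Poincaré inequality gives $\operatorname{Var}T_{ac}\le4\Lambda^2\theta^2$. Interpolating between $F$ and an independent Gaussian vector bounds the error on $\phi\in C_b^2$ by $C\theta\|\nabla^2\phi\|_\infty$. The centered fourth moments are bounded, so convergence in $W_2$ follows. ∎

Say that a sequence of matrices has *bounded degree* if its entries, and the numbers of nonzero entries per row and column, are uniformly bounded.

**Lemma 4.** *Let $A$ be a bounded sequence of square matrices, and let $\epsilon>0$. Along a subsequence,*

$$
A=\rho+K+E,
$$

*where $\rho$ has bounded degree, $K$ and $E$ are bounded, $\|K\|_4\to0$ and $\|E\|_2\le\epsilon$.*

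*Proof.* Fix a free ultrafilter. Bounded sequences, modulo those whose $\|\cdot\|_2$ norm tends to zero along it, form a tracial von Neumann algebra $\mathcal M$ [BO, Appendix A]. The sequences of bounded degree form a unital $*$-subalgebra. Let $\mathcal M_0$ be its weak closure. The orthogonal projection of $L^2(\mathcal M)$ onto $L^2(\mathcal M_0)$ restricts to a conditional expectation $P:\mathcal M\to\mathcal M_0$ [BO, Lemma 1.5.11]. It commutes with complex conjugation.

Let $K$ be a bounded real representative of $A-PA$. Let $K^\theta$ retain the entries of $K$ that exceed $\theta>0$ in modulus. This sequence has bounded degree, so it is orthogonal to $K$ in the limit. Therefore $\|K^\theta\|_2^2=N^{-1}\operatorname{tr}(K^\top K^\theta)\to0$ along the ultrafilter. Since

$$
\|K\|_4^4\le\theta^2\|K\|_2^2+\|K\|^2\|K^\theta\|_2^2,
$$

we get $\|K\|_4\to0$. Finally, $PA$ is within $\epsilon/2$ in $L^2$ of a real sequence $\rho$ of bounded degree. Set $E=A-\rho-K$ and extract a subsequence. ∎

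## 3. Proof of the main results

### 3.1. Well-posedness

**Proposition 1.** *The equations of Theorem 2 have a unique solution. The kernels $\chi,\rho,\kappa$ are regular and $\|Q(t,t)\|$ is bounded, with constants depending only on $L,T,f,b$.*

*Proof.* First fix a diagonal kernel $\chi$, regular with constant $C_0$. The second equation of (4) gives

$$
\operatorname{diag}\kappa=\operatorname{diag}(J\chi K)-\rho-\rho\chi\operatorname{diag}\kappa.
$$

By uniqueness for linear Volterra equations, that equation and the condition $\operatorname{diag}K=0$ are together equivalent to

$$
\rho=\operatorname{diag}(J\chi K),\qquad\kappa=\operatorname{off}(J\chi K)-\rho\chi K,\qquad K=J+\kappa.\tag{12}
$$

Use the norm $\|\kappa\|_{(\gamma)}=\operatorname{ess\,sup}e^{-\gamma(t-s)}\|\kappa(t,s)\|$. It satisfies $\|\kappa\kappa'\|_{(\gamma)}\le T\|\kappa\|_{(\gamma)}\|\kappa'\|_{(\gamma)}$, and multiplication by $\chi$ on either side has norm at most $C_0/\gamma$. For large $\gamma$, the map defining $\kappa$ in (12) is thus a contraction of the ball of radius $2L^2C_0+1$.

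The solution is regular, because regularity is preserved by multiplication by a matrix, by right multiplication by a bounded kernel, and by taking diagonals. Subtracting (12) for two bounded solutions gives

$$
[\Delta\rho]_t+[\Delta\kappa]_t\le C[\Delta\chi]_t+C\int_0^t[\Delta\kappa]_u\,du .
$$

Hence the bounded solution is unique, and

$$
[\Delta\rho]_t+[\Delta\kappa]_t\le C[\Delta\chi]_t.\tag{13}
$$

Now consider triples $(r,\chi,Q)$ with the following properties:

- $r_0=0$, and each $r^i$ is $\bar f$-Lipschitz;
- $\chi$ is diagonal and regular with constant $C_0$;
- $Q$ is the covariance of a Gaussian process with $G_0=0$, $\|Q(t,t)\|\le2C_1e^{2C_1t}$ and $\|\operatorname{Cov}(G_t-G_s)\|\le C_2|t-s|$.

Such a process has continuous paths. These triples form a complete space for the distance $\mathsf d_T$, where $\mathsf d_t=[\Delta r]_t+[\Delta\chi]_t+[\Delta Q]_t$.

Given a triple, obtain $\rho$ from (12) and set $m=(J-\rho)r$. Let $r',\chi',\Gamma'$ be the quantities of the effective network $(m,\rho,Q)$. Obtain $K'$ from $\chi'$ by (12), and set $Q'=K'\Gamma'K'^\top$. By (10),

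$$
\|Q'(t,t)\|\le C_1\Big(1+\int_0^t\|Q(u,u)\|\,du\Big)
$$

for a suitable $C_1$. The increment bound in (10) and the regularity of $\kappa'$ then determine $C_2$. With Lemma 1, this shows that the map preserves the space.

By (11) and (13), the distance between the images of two triples is at most $C\int_0^t\mathsf d_u\,du$. Picard iteration gives a unique fixed point. Conversely, Lemma 1, (10) and Gronwall's lemma place every solution in this space. ∎

### 3.2. Stability via the backward equation

The next result compares the true network with any process that solves it approximately. Its constants depend only on $L,T,f,b,p$. For a random path, put

$$
\|x\|_*=\sup_{t\le T}\big(\mathbb E|x_t|_N^2\big)^{1/2}.
$$

**Proposition 2.** *Let $\tilde Z$ be a point process without simultaneous spikes, whose intensities in some filtration are $\lambda_t(\tilde H^i,\tilde Z^i)$. Assume that $\tilde H$ is adapted and càdlàg, and that $\tilde H^i$ does not jump at the spikes of neuron $i$. Put $\tilde X^i=\mathsf X(\tilde H^i,\tilde Z^i)$ and $e=\|\tilde H-J\tilde Z\|_*$.*

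*(i) The distance (5) between $(X,Z)$ and $(\tilde X,\tilde Z)$ is at most $Ce$.*

*(ii) If $\|B\|\le1$ and $r$ has entries in $[0,\bar fT]$, the expectations of $N^{-1}(z_t-r_t)^\top B(z_s-r_s)$ for $z=Z$ and for $z=\tilde Z$ differ by at most $Ce$.*

*(iii) We have $\|\operatorname{Cov}Z_t\|\le C$ and $\operatorname{Var}\big(N^{-1}\sum_i\phi_i(X^i_t,Z^i)\big)\le C/N$.*

*Proof.* For a configuration $z$ of spikes, write $\lambda^i_t(z)=\lambda_t((Jz)^i,z^i)$. Let $F(z)$ grow at most polynomially in the number of spikes. Let $\mathbb E_s$ denote expectation for the true network continued from a given history up to time $s$, and set $V_s=\mathbb E_sF$.

Let $D_{k,s}$ denote the change caused by adding a spike of neuron $k$ at time $s$, and put $y^k_s=D_{k,s}V_s$, evaluated on the history before $s$. Conditioning on the first spike gives the backward equation $\partial_sV_s=-\sum_k\lambda^k_sy^k_s$ between spikes. Hence, along any configuration,

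$$
F(z)-V_s(z)=\sum_k\int_s^Ty^k_t\,\big(dz^k_t-\lambda^k_t(z)\,dt\big).\tag{14}
$$

We claim that

$$
|y_s|^2\le C\sup_{t\ge s}\mathbb E_s\sum_k|D_{k,t}F|^2.\tag{15}
$$

Fix $s$, and let $\Theta_t$ be the matrix with entries $D_{k,s}\lambda^i_t$. An added spike of $k$ changes the input of $i\ne k$ by $J_{ik}\mathbf 1_{[s,T]}$. By (9),

$$
(\Theta_t)_{ik}=\alpha_iJ_{ik}+O(J_{ik}^2)\qquad(i\ne k),
$$

where $\alpha_i$ is bounded and does not depend on $k$. The diagonal entries are bounded. The matrix $(J_{ik}^2)$ has row and column sums at most $L^2$. Schur's test thus gives $\|\Theta_t\|\le C$.

Let $\mathbb E_s^k$ refer to the law of the future spikes when the additional spike is present. Its density with respect to the law without that spike has second moment bounded by a constant. Indeed, by Girsanov's formula this moment is at most $\exp(T\sup\sum_i(\Theta_t)_{ik}^2/\inf f)$.

Apply (14) under $\mathbb E^k_s$ to the configuration without the additional spike. This gives

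$$
y^k_s=\mathbb E^k_s\Big[D_{k,s}F+\int_s^T(\Theta_t^\top y_t)_k\,dt\Big].
$$

The Cauchy–Schwarz inequality replaces each $\mathbb E_s^k$ by the common expectation $\mathbb E_s$. Summing the squares over $k$, we obtain

$$
|y_s|^2\le C\,\mathbb E_s\sum_k|D_{k,s}F|^2+C\int_s^T\mathbb E_s|y_t|^2\,dt .
$$

Iterating proves (15). The remainder tends to zero because $y$ has polynomial growth.

Taking expectations in (14) yields

$$
\mathbb EF(\tilde Z)-\mathbb EF(Z)=\mathbb E\int_0^T\sum_k\big(\lambda_t(\tilde H^k,\tilde Z^k)-\lambda^k_t(\tilde Z)\big)\,y^k_t(\tilde Z)\,dt .
$$

Let $v=\tilde H-J\tilde Z$, and let $\tau$ be the last spike of $i$ before $t$. On the event that there is one,

$$
\mathbb E|v^i_\tau|^2\le\mathbb E\int_0^t|v^i_{u-}|^2\,d\tilde Z^i_u\le\bar f\int_0^t\mathbb E|v^i_u|^2\,du.
$$

By (9), the potentials computed from $\tilde H$ and from $J\tilde Z$ differ by at most $Ce$ in $\|\cdot\|_*$, and so do the intensities. Therefore

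$$
|\mathbb EF(\tilde Z)-\mathbb EF(Z)|\le Ce\sqrt N\,\sup_t\big(\mathbb E|y_t(\tilde Z)|^2\big)^{1/2}.
$$

For $F=N^{-1}\sum_S\phi_S$, Taylor's formula gives $D_{k,t}F=N^{-1}\big((J^\top\alpha)_k+O(1)\big)$, where $\alpha$ has bounded entries. Thus $|y|\le CN^{-1/2}$. This proves (i), after choosing the signs of the $\phi_S$. For the quadratic function in (ii), estimate (15) gives $|y_t|\le CN^{-1/2}(1+|z_t|_N)$, which suffices.

Finally, (14) gives $\operatorname{Var}F(Z)\le\bar f\,\mathbb E\int_0^T|y_t|^2dt$. Applying this to $F=w\cdot z_t$ and to $F=N^{-1}\sum_i\phi_i$ proves (iii). ∎

### 3.3. Gaussian limit of a divergence-free iteration

We now construct approximate solutions whose laws can be computed. Consider a sequence of systems of the following form, with $n$ and $\Lambda$ fixed. The number $N$ may vary arbitrarily along the sequence.

Each site $i$ has a neighborhood $\mathcal N(i)\ni i$ of size at most $\Lambda$, and the neighbor relation is symmetric. The function $\psi^i_l(g,u)$, $1\le l\le n$, depends only on $g^k_q$ for $q<l$ and on $u^k_q$ for $q\le l$, with $k\in\mathcal N(i)$. It is $C^2$, with first and second derivatives bounded by $\Lambda$. Given independent standard normal variables $U^i_l$, define

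$$
\tilde\xi_l=\psi_l(\tilde G,U),\qquad\tilde G_l=\sum_{q\le l}K_{lq}\tilde\xi_q.\tag{16}
$$

**Proposition 3.** *Assume that $\|K_{lq}\|\le\Lambda$ and $\|K_{lq}\|_4\to0$. Let $G$ be a centered Gaussian array independent of $U$, and suppose that $\xi_l=\psi_l(G,U)$ satisfies*

$$
\operatorname{Cov}G=\operatorname{Cov}(K\xi),\qquad\mathbb E\xi=0,\qquad\mathbb E\nabla_g\psi(G,U)=0.\tag{17}
$$

*Then, for all $l$ and $q$,*

$$
|\mathbb E\tilde\xi_l|_N\to0,\qquad\|\operatorname{Cov}(\tilde\xi_l,\tilde\xi_q)-\operatorname{Cov}(\xi_l,\xi_q)\|_2\to0.\tag{18}
$$

*Moreover, there are sets $\mathcal I$ with $|\mathcal I|/N\to1$ such that, uniformly over subsets $S\subset\mathcal I$ of bounded size, the $W_2$ distance between $(\tilde G^S,U^S)$ and $(G^S,U^S)$ tends to zero.*

*Proof.* Constants here may depend on $n$ and $\Lambda$. Add a vector $v_l$ to the right side of the equation for $\tilde\xi_l$. Derivatives are taken with respect to $(U,v)$, at $v=0$. By the chain rule, the Jacobians of $\tilde\xi_l$ and $\tilde G_l$ have bounded norm. By the Poincaré inequality, so do their covariance matrices. The covariances of $G$ and $\xi$ are bounded in the same way, by induction on $l$.

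Let $F=\sum_qw_q\cdot\tilde\xi_q$ with $|w_q|\le C$, and put $y_q=\nabla_{v_q}F$. With $\mathsf V_q=(\tilde G_{<q},U_{\le q})$, the second order chain rule reads

$$
\nabla^2F=\sum_q(\nabla\mathsf V_q)^\top\Big(\sum_iy^i_q\operatorname{Hess}\psi^i_q\Big)\nabla\mathsf V_q .
$$

The middle matrix has spectral norm at most $C|y_q|_\infty$ and Hilbert–Schmidt norm at most $C|y_q|$. Also, $\mathsf V_{q'}$ does not depend on $v_q$ if $q'\le q$. Hence

$$
\|\nabla^2F\|\le C\max_q|y_q|_\infty,\qquad\|\nabla y_q\|\le C\max_{q'>q}|y_{q'}|_\infty,\qquad\|\nabla y_q\|_{\rm HS}\le C.\tag{19}
$$

Similarly, $|\operatorname{Cov}(F,U^k_q)|=|\mathbb E\,\partial F/\partial U^k_q|\le C\,\mathbb E\max_{q'}|y_{q'}|_\infty$.

Call a family $(F^j)_{j\le N}$ of such variables *flat* if

$$
\frac1N\sum_j\mathbb E\max_q|y^j_q|_\infty^2\to0.
$$

Given finitely many flat families, we can discard $o(N)$ indices so that this expectation tends to zero uniformly on the others. By Lemma 3, boundedly many of the remaining variables and of the $U^k_q$ are then asymptotically jointly Gaussian. The former are asymptotically uncorrelated with the latter.

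We prove the following statement by induction on $l$.

> $(H_l)$ The limits (18) hold for indices at most $l$. For each $q\le l$ and each bounded sequence $B$ with $\|B\|_4\to0$, the coordinates of $B\tilde\xi_q$ form a flat family.

Assume $(H_{l-1})$, which is empty if $l=1$. The vectors $\tilde G_q$, $q<l$, are then flat. Their means and covariances approach those of $G_q$ in $|\cdot|_N$ and $\|\cdot\|_2$. Outside $o(N)$ indices, the means and the rows of the covariance errors tend to zero uniformly. This gives the last assertion of the proposition for the steps before $l$.

Shrink $\mathcal I$ so that the assertion also holds on the neighborhoods of its elements. Uniformly for $i,k\in\mathcal I$ and $q\le l$, we obtain

$$
\mathbb E\tilde\xi^i_l\to0,\qquad\mathbb E\nabla_g\psi^i_l(\tilde G,U)\to0,\qquad\operatorname{Cov}(\tilde\xi^i_l,\tilde\xi^k_q)-\operatorname{Cov}(\xi^i_l,\xi^k_q)\to0.\tag{20}
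$$

For every $i$, we have $|\mathbb E\tilde\xi^i_l|\le C+C\sum_{q<l}\sum_{k\in\mathcal N(i)}|\mathbb E\tilde G^k_q|$. Thus $|\mathbb E\tilde\xi_l|_N\to0$.

*Step 1: the mean Jacobian vanishes.* For $q<l$, let $M=\mathbb E\,\partial\tilde\xi_l/\partial v_q$. Then

$$
\|M\|_2^2=\frac1N\sum_i\sum_{k\in\mathcal N(i)}\sum_{q'<l}\mathbb E\Big[\frac{\partial\psi^i_l}{\partial g^k_{q'}}\;\sum_jM_{ij}\frac{\partial\tilde G^k_{q'}}{\partial v^j_q}\Big].
$$

Both factors are bounded. The second has variance at most $C\,\mathbb E\|\nabla^2\tilde G^k_{q'}\|^2$, which tends to zero on average over $k$, by flatness and (19). The first has vanishing mean for $i\in\mathcal I$, by (20). Therefore $\|M\|_2\to0$.

*Step 2: flatness.* Let $F^j=(B\tilde\xi_l)^j$, and set

$$
\theta_q=\frac1N\sum_{j,k}\mathbb E|y^{j,k}_q|^4.
$$

We have $\theta_l=\|B\|_4^4\to0$. For $q<l$, the vector $\mathbb Ey^j_q$ is the $j$-th row of $BM$, and $\|BM\|_4\to0$ by Step 1. The Gaussian Poincaré inequality in $L^4$ and (19) give

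$$
\sum_k\mathbb E|y^{j,k}_q-\mathbb Ey^{j,k}_q|^4\le C\,\mathbb E\big[\|\nabla y^j_q\|^2\|\nabla y^j_q\|_{\rm HS}^2\big]\le C\,\mathbb E\max_{q'>q}|y^j_{q'}|_\infty^2 .
$$

Hence $\theta_q\le o(1)+C\sum_{q'>q}\theta_{q'}^{1/2}$. Downward induction gives $\theta_q\to0$ for all $q$, so the family is flat.

*Step 3: covariances.* Fix $q\le l$, and let $\Delta$ be the difference of covariances in (18). Let $B$ be obtained from $\Delta$ by setting the rows and columns outside $\mathcal I$ to zero. It is bounded, and $\|B-\Delta\|_2\to0$. By (20), $\max_{i,k}|B_{ik}|\to0$, so $\|B\|_4\to0$. We have

$$
\|B\|_2^2=\frac1N\sum_i\operatorname{Cov}\big(\tilde\xi^i_l,(B\tilde\xi_q)^i\big)-\frac1N\sum_{i,k}B_{ik}\operatorname{Cov}(\xi^i_l,\xi^k_q).
$$

The family $B\tilde\xi_q$ is flat. For all but $o(N)$ indices $i$, the variable $(B\tilde\xi_q)^i$ is thus asymptotically jointly Gaussian with the arguments of $\psi^i_l$, and uncorrelated with $U$. Gaussian integration by parts and the second limit in (20) show that the first sum tends to zero.

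For the second sum, suppose that $\mathcal N(i)$ and $\mathcal N(k)$ are disjoint. Multiply the cross-covariance of $G^{\mathcal N(i)}$ and $G^{\mathcal N(k)}$ by $s\in[0,1]$. As a function of $s$, the covariance of $\xi^i_l$ and $\xi^k_q$ vanishes at zero. By (17), so does its derivative. Bounding the second derivative by Gaussian integration by parts gives

$$
|\operatorname{Cov}(\xi^i_l,\xi^k_q)|\le C\sum_{i'\in\mathcal N(i),\,k'\in\mathcal N(k)}\ \sum_{a,c}\operatorname{Cov}(G^{i'}_a,G^{k'}_c)^2 .
$$

Only boundedly many neighborhoods meet $\mathcal N(i)$. Hence $\sum_k|\operatorname{Cov}(\xi^i_l,\xi^k_q)|\le C$, and the second sum is at most $C\max|B_{ik}|\to0$.

This proves $(H_l)$. As explained above, $(H_n)$ implies the last assertion of the proposition. ∎

We will use a consequence of (18). For bounded matrices $B_q$,

$$
\mathbb E\Big|\sum_qB_q\tilde\xi_q\Big|_N^2-\mathbb E\Big|\sum_qB_q\xi_q\Big|_N^2\to0.\tag{21}
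$$

### 3.4. From the iteration to spike trains

Spike counts are not smooth functions of the noise. The next proposition deals with this.

**Proposition 4.** *Fix a grid, and consider a sequence of effective networks that are all diagonal, or all of degree $d$ on this grid. Suppose that $G$ is a step process and that $Q=K\Gamma K^\top$ at the grid times, where $K$ is block lower triangular with bounded blocks and $\|K_{lq}\|_4\to0$.*

*Then there are a step process $\tilde\xi$ and a point process $\tilde Z$ with the following properties. Here $\tilde G$ is the step process $K\tilde\xi$, and $\tilde H=m+\tilde G+\rho\tilde Z$.*

*(i) The pair $(\tilde H,\tilde Z)$ satisfies the hypotheses of Proposition 2. The distance (5) between $(\tilde X,\tilde Z)$ and $(\hat X,\hat Z)$ tends to zero.*

*(ii) For every $l$, $\ \mathbb E|\tilde Z_{t_l}-r_{t_l}-(\chi\tilde G)_{t_l}-\tilde\xi_l|_N^2\to0$.*

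*(iii) The limits (18), and hence (21), hold with $\xi_l=\xi_{t_l}$.*

*Proof.* Constants may depend on $n$, $d$ and the bound on $K$. By (10) and induction, $\|Q(t,t)\|$ is bounded.

*Step 1: Gaussian coordinates for the noise.* Let $g$ be a step field. Write the input of neuron $i$ as $m^i+\rho^{ii}z^i+h^i$ with $h=g$ in the diagonal case. In the case of degree $d$, write it as $m^i+h^i$ with $h=g+\rho z$. In both cases $h$ is a step path.

Consider the isolated neuron $i$ with prescribed $h^i$. Let $Y^i_l$ be its number of spikes in $(t_{l-1},t_l]$, and let $F^i_l(\cdot\mid h^i,Y^i_{<l})$ be the conditional distribution function of $Y^i_l$. It involves only $h^i_q$ with $q<l$. For counts bounded by $M$, it has bounded first and second derivatives in $h^i$. This follows from Lemma 1 and the lower bound $\mathcal L_T\ge c^{1+z_T}$.

Suppose we are given a rule that computes $g_l$ from $U_1,\dots,U_l$. Run the network with inputs $m+g+\rho z$, one interval at a time. At time $t_l$, draw independent uniform variables $V^i_l$, and define $U^i_l$ by

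$$
\Phi(U^i_l)=(1-V^i_l)\,F^i_l(Y^i_l-1\mid h^i,Y^i_{<l})+V^i_l\,F^i_l(Y^i_l\mid h^i,Y^i_{<l}),
$$

where $\Phi$ is the normal distribution function. This determines $g_l$, and the construction continues.

The joint density of the spike trains and of $V$ is the product of the likelihoods $\mathcal L_T$, and $h$ is a function of $(Y,V)$. Integrate out the spike times with the counts fixed. Given the earlier values of $(Y,V)$, the $Y^i_l$ are then independent with distribution functions $F^i_l$. Consequently:

- the $U^i_l$ are independent standard normal variables;
- $Y^i_l=\sum_{a\ge0}\mathbf 1\{\Phi(U^i_l)>F^i_l(a\mid h^i,Y^i_{<l})\}$;
- given $U$, the spike trains are independent, and each has the law of the isolated neuron with input $h^i$, conditioned on its counts.

In particular, the count at time $t_l$ is a function $\mathsf z^i_l(g,U)$ of the variables in $\mathcal N(i)$. This function does not depend on the rule. The same description applies to the effective network, conditionally on $G$.

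*Step 2: smoothing.* Fix $\eta>0$. In the formula for $Y$, restrict the sum to $a<M$. Replace each indicator by a smooth function with values in $[0,1]$ that agrees with it at distance more than $\epsilon$ from the threshold. Interpolate $F^i_l$ polynomially in the earlier counts on $[0,M]^{l-1}$. The resulting recursion defines functions $Y^\circ,h^\circ,\mathsf z^\circ$ of $(g,u)$. They depend only on neighborhoods and have bounded first and second derivatives.

Call a neuron bad if it has more than $M$ spikes, or if some $\Phi(U^i_l)$ is within $\epsilon$ of one of its $M$ thresholds. The thresholds are determined by the past. For any rule, a neuron is therefore bad with probability at most

$$
\mathbb P(\operatorname{Poisson}(\bar fT)>M)+2nM\epsilon.
$$

If no neuron of $\mathcal N(i)$ is bad, the smooth and exact quantities agree at $i$. Also $\mathsf z^{\circ,i}_l\le nM$, and Poisson tails decay faster than any power. Choosing first $M$ and then $\epsilon$, we ensure for every rule that

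$$
\mathbb P\big((Y^{\circ,i},h^{\circ,i})\ne(Y^i,h^i)\big)\le\eta,\qquad\mathbb E|\mathsf z^{\circ,i}_l-\mathsf z^i_l|^2\le\eta^2.\tag{22}
$$

Set

$$
\zeta_l(g,u)=\mathsf z^\circ_l(g,u)+\bar Z_{t_l}(g)-\mathbb E\,\mathsf z^\circ_l(g,U).
$$

This function has bounded first and second derivatives. For fixed $g$ it has exactly the same mean as $\mathsf z_l$. By (22), each coordinate is within $2\eta$ of that of $\mathsf z_l$ in $L^2$, for any rule.

*Step 3: the iteration.* Define a Gaussian step process $G^\eta$ recursively. Let $r^\eta,\chi^\eta,\Gamma^\eta$ belong to the effective network $(m,\rho,Q^\eta)$, and put

$$
\psi_l(g,u)=\zeta_l(g,u)-r^\eta_{t_l}-(\chi^\eta g)_{t_l},\qquad Q^\eta=\operatorname{Cov}\big(K\psi(G^\eta,U)\big).
$$

This is not circular, since $\psi_l$ involves the law of $G^\eta_q$ only for $q<l$. The conditions (17) hold by construction.

Because $\zeta$ and $\mathsf z$ have the same conditional mean, the covariance of $\psi(G^\eta,U)$ differs from $\Gamma^\eta$ by local matrices with entries $O(\eta)$. Lemma 2 and Gronwall's lemma give a bound on $\|Q^\eta(t,t)\|$, and then

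$$
[Q^\eta-Q]_T+[r^\eta-r]_T+[\chi^\eta-\chi]_T+[\Gamma^\eta-\Gamma]_T\le C\eta,
$$

with $C$ independent of $\eta$.

Use the iteration (16) as the rule in Step 1, and call the resulting point process $\tilde Z$. Its inputs jump only at grid times, so the hypotheses of Proposition 2 hold. Proposition 3 gives (iii) up to $C\eta$. The vector in (ii) equals

$$
(\mathsf z_l-\zeta_l)(\tilde G,U)+(r^\eta-r)_{t_l}+\big((\chi^\eta-\chi)\tilde G\big)_{t_l}.
$$

By (21) for the smooth iteration, its normalized $L^2$ norm is at most $C\eta+o(1)$.

For (i), the conditional expectation of a test function given $U$ is a function of $(h^S,Y^S)$, bounded by $1$. For counts at most $M$, it is Lipschitz in $h^S$, uniformly in the test function. Extend it by multilinear interpolation in the counts, and evaluate it at $(h^\circ,Y^\circ)$. By (22), this changes its expectation by at most $2p\eta$. The result is a Lipschitz function of the variables $(g,u)$ in $\mathcal N(S)$.

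The same function serves for the effective network $(m,\rho,Q^\eta)$. Proposition 3 applies to all but $o(N)$ sets of a disjoint family. With Lemma 2(iii), this proves (i) up to $C\eta$. Finally, let $\eta$ tend to zero slowly enough along the sequence. ∎

### 3.5. Concluding the proofs

*Proof of Theorem 1.* Fix a grid and an arbitrary sequence of networks. We construct effective networks of bounded degree along a subsequence, one grid time after another. Both $m$ and $G$ will be step paths.

Suppose that $m$, $G$ and the rows of $\rho$ and $K$ have been defined before step $l$. Suppose also that $\rho$ has bounded degree, and that the blocks of $K$ are bounded and tend to zero in $\|\cdot\|_4$. The effective network is then defined up to the spikes at time $t_l$. It determines $r_{t_l}$, $\xi_{t_l}$ and the blocks $\chi_{lq}$, $q<l$. By Lemmas 1 and 2, these blocks have bounded degree, and $\|\Gamma(t_q,t_q)\|\le A_l$ for $q\le l$, for some constant $A_l\ge1$.

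Row $l$ of $J(I+\chi K)$ is now known and bounded. By Lemma 4, along a further subsequence,

$$
\big(J(I+\chi K)\big)_{lq}=\rho_{lq}+K'_{lq}+E_{lq},\qquad\|K'_{lq}\|_4\to0,\qquad\|E_{lq}\|_2\le\frac{\delta}{n\sqrt{A_l}},
$$

where $\rho_{lq}$ has bounded degree. Set

$$
K_{lq}=K'_{lq}-(\rho\chi K)_{lq},\qquad m_{t_l}=\big((J-\rho)r\big)_{t_l}.
$$

The product $\rho\chi K$ involves only earlier rows of $K$. Since $\rho\chi$ has bounded degree, $K_{lq}$ is bounded and $\|K_{lq}\|_4\to0$. Extend $G$ to step $l$ so that its covariance is that of $K\xi$. This completes the recursion, and gives

$$
(J-\rho)(I+\chi K)-K=E .
$$

Apply Proposition 4. By its part (ii), at grid times,

$$
\tilde H-J\tilde Z=K\tilde\xi-(J-\rho)(\tilde Z-r)=-E\tilde\xi+o(1)
$$

in the normalized $L^2$ norm. By (21) and the choice of $E$, this norm is at most $\delta+o(1)$. Between grid times $\tilde H$ is constant, and $J\tilde Z$ changes by at most $C\sqrt\delta$ in the same norm. Propositions 2(i) and 4(i) now give

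$$
\limsup\mathcal E_p\le C\sqrt\delta,
$$

where $C$ depends only on $p,L,T,f,b$. In particular, $C$ does not depend on the degree.

Choose $n$ so that $C\sqrt\delta<\varepsilon$ and $\delta<\varepsilon$. If no $d$ worked, there would be, for each integer $\nu$, a network for which the conclusion fails with $d=\nu$. The construction above, applied to this sequence, gives a contradiction. ∎

*Proof of Theorem 2.* Existence and uniqueness are in Proposition 1. The left side of (7) is uniformly bounded. It therefore suffices to show that it tends to zero along any sequence with $\iota\to0$. Below, constants do not depend on the grid.

Let $\mathsf S$ be the sampling operator, $(\mathsf Sx)_t=x_{t_l}$ for $t\in[t_l,t_{l+1})$. The blocks of $\mathsf SK\mathsf S$ are $J$ and $\int_{t_q}^{t_{q+1}}\kappa(t_l,s)\,ds$. They are bounded, and their $\|\cdot\|_4$ norms are at most $\iota$.

Keep $m$ and $\rho$ from the solution. Define $Q^\delta$ recursively as the covariance of $\mathsf SK\mathsf S\xi^\delta$, where the superscript refers to the effective network $(m,\rho,Q^\delta)$. By (10) and Gronwall's lemma, $\|Q^\delta(t,t)\|\le C$.

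By (10) and the regularity of $\kappa$, the covariance of $(\mathsf SK\mathsf S\xi-K\xi)_t$ has norm at most $C\delta$. Hence

$$
[Q^\delta-Q]_t\le C\sqrt\delta+C[\Gamma^\delta-\Gamma]_t.
$$

With (11) and Gronwall's lemma, this gives

$$
[Q^\delta-Q]_T+[r^\delta-r]_T+[\chi^\delta-\chi]_T+[\Gamma^\delta-\Gamma]_T\le C\sqrt\delta.\tag{23}
$$

Apply Proposition 4 to $(m,\rho,Q^\delta)$. Write $x\approx x'$ if $\limsup\|x-x'\|_*\le C\sqrt\delta$. By (21), $\limsup\|\tilde\xi\|_*\le C$. The regularity of $\kappa$ gives $\tilde G=\mathsf SK\tilde\xi\approx K\tilde\xi$. Next, Proposition 4(ii), (21), (23) and the regularity of $\chi$ give

$$
\tilde Z\approx\mathsf S\tilde Z\approx\mathsf S(r^\delta+\chi^\delta\tilde G)+\tilde\xi\approx r+\chi\tilde G+\tilde\xi\approx r+R\tilde\xi.\tag{24}
$$

By the mean-field equations,

$$
\tilde H-J\tilde Z=\tilde G-(J-\rho)(\tilde Z-r)\approx K\tilde\xi-(J-\rho)R\tilde\xi=0.
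$$

Proposition 2(i), Proposition 4(i), Lemma 2(iii) and (23) yield $\limsup\mathcal E_p\le C\sqrt\delta$. Since the grid is arbitrary, $\mathcal E_p\to0$.

The counts have bounded second moments, so $|\mathbb EZ_t-r_t|_N^2\le C\mathcal E_1\to0$. Let $\Delta$ be the matrix inside the norm in (7). Proposition 2(ii), followed by (24), (18), (23) and (10), gives

$$
\limsup\ \sup_{s,t}\ \sup_{\|B\|\le1}\frac1N\big|\operatorname{tr}(B^\top\Delta)\big|\le C\sqrt\delta.
$$

By Propositions 1 and 2(iii), $\|\Delta\|\le C$. Taking $B=\Delta/C$ and letting $\delta\to0$ proves that $\|\Delta\|_2\to0$ uniformly in $s$ and $t$. ∎

*Proof of Corollary 1.* The first assertion follows from Proposition 2(iii). For the second, take a maximal disjoint family of sets of at most $p$ neurons on which the total variation distance exceeds $\varepsilon$. By (5), it has at most $\varepsilon N/p$ members. Its union is the exceptional set. ∎

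## Appendix A. Proof of Corollary 2

### A.1. Deterministic criteria

Iterating the second equation of (4) gives

$$
K=\sum_{j\ge0}(J-\rho)\big(\chi(J-\rho)\big)^j.
$$

For $j\ge1$, the kernel of the $j$-th term is a sum of integrals of words in $J$ and in diagonal matrices of norm at most one. Each word has at most $j+1$ factors $J$, and the total weight is at most $C^j/(j-1)!$. Only the off-diagonal parts count, since $\operatorname{diag}K=0$. Therefore

$$
\iota\le w_1(J)+\sum_{j\ge1}\frac{C^j}{(j-1)!}\max_{a\le j+1}w_a(J).
$$

As $w_a(J)\le L^a$, dominated convergence proves (i). The same series gives $\|\kappa(t,s)\|_2\le C\|J\|_2$. With (12) and (4), it follows that $[\rho]_T+[Q]_T\le C\|J\|_2$, which tends to zero for weights of order $1/N$.

For (ii), expand the words in the new matrix. Each term is a word in the old matrix and in bounded diagonal matrices, or contains a factor $E$. A term of the second kind tends to zero in $\|\cdot\|_2$, hence in $\|\cdot\|_4$. Submatrices are obtained by inserting coordinate projections.

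For (iv), uniqueness and translation invariance make $\chi$ and $\rho$ multiples of the identity. The series then involves only powers of $J$. Since $J\mathbf 1=0$ and $J^2=I-\mathbf 1\mathbf 1^\top/N$, all their off-diagonal entries are at most $N^{-1/2}$ in modulus. Thus $\iota=O(N^{-1/4})$.

### A.2. Random weights

Fix $j$, and write

$$
W=AD_1\cdots D_{j-1}A,\qquad g_D(A)=\|\operatorname{off}W\|_4^4.
$$

On a ball $\mathcal K=\{\|A\|\le C_1\}$, rounding the diagonal entries to multiples of $1/M$ changes $g_D$ by $O(1/M)$. For fixed $M$, only $e^{O(N)}$ choices of $D$ remain. It thus suffices to prove that $\mathbb P(A\in\mathcal K,\ g_D>t)\le e^{-\beta_NN}$ for every $t>0$, with $\beta_N\to\infty$ uniformly over these choices.

On $\mathcal K$, the matrix with entries $(\operatorname{off}W)_{ik}^3$ has bounded norm, by Schur's test. In a direction $E$, the first derivative of $W$ has Hilbert–Schmidt norm at most $C\|E\|_{\rm HS}$. Its second derivative has trace norm at most $C\|E\|_{\rm HS}^2$. Hence, for the Hilbert–Schmidt norm, $g_D$ is $CN^{-1/2}$-Lipschitz on $\mathcal K$, and its Hessian is bounded by $C/N$.

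*Case (a).* We use the following bound [BvH, Corollary 3.12 and Remark 3.13]. If a symmetric matrix of size $N$ has independent centered entries bounded by $a$, and row sums of variances at most $\sigma^2$, then its norm exceeds $C\sigma+t$ with probability at most $Ne^{-t^2/(Ca^2)}$. Applied to the symmetric dilations of the two triangular parts of $A$, it gives $\mathbb P(A\in\mathcal K)\to1$ for large $C_1$.

For $k\ne i$, split each path contributing to $W_{ik}$ at its last visit to $i$. Then $W_{ik}$ is a sum of at most $j$ terms $c\sum_aA_{ia}V_{ak}$. Here $c$ is bounded on $\mathcal K$, and $V$ is a word in diagonal matrices and in the matrix $A^{(i)}$ obtained by deleting row and column $i$. It is independent of row $i$.

Condition on $A^{(i)}$, with $\|A^{(i)}\|\le C_1$, and put $s_{ia}=\mathbb EA_{ia}^2$. Then

$$
\mathbb E\sum_k\Big(\sum_aA_{ia}V_{ak}\Big)^4\le3\sum_k\Big(\sum_as_{ia}V_{ak}^2\Big)^2+a_N^2\sum_{a,k}s_{ia}V_{ak}^4\le Ca_N^2 .
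$$

Therefore $\mathbb E[g_D\mathbf 1_{\mathcal K}]\le Ca_N^2$.

On $\mathcal K$, the function $g_D$ is the difference of $g_D+C\|A\|_{\rm HS}^2/N$ and $C\|A\|_{\rm HS}^2/N$. Both are convex and $CN^{-1/2}$-Lipschitz. They extend to the whole space with these properties, as suprema of their tangent planes.

Talagrand's inequality [Tal] states that a convex $\ell$-Lipschitz function of independent vectors, each with range of diameter at most $a$, deviates from its median by more than $t$ with probability at most $4e^{-t^2/(4a^2\ell^2)}$. Apply it to both extensions. The bound on the expectation shows that the difference of their medians is at most $o(1)$, uniformly in $D$. For large $N$ we conclude that

$$
\mathbb P(A\in\mathcal K,\ g_D>t)\le8e^{-ct^2N/a_N^2},
$$

as required.

*Case (b).* The common level sets of the rounded diagonals divide the sites into boundedly many blocks. The law of $W$ is invariant under conjugation by orthogonal transformations of each block.

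Let $k$ belong to a block of size $N'\ge\sqrt N$, and let $i\ne k$. Averaging over the transformations that fix the $i$-th basis vector gives $\mathbb EW_{ik}^4\le C/N'^2$. The columns of this block thus contribute at most $CN/N'\le C\sqrt N$ to $N\,\mathbb Eg_D$. A smaller block also contributes at most $C\sqrt N$, since $\sum_iW_{ik}^4\le C$. Hence $\mathbb Eg_D\le CN^{-1/2}$.

On each component of the orthogonal group, an $\ell$-Lipschitz function exceeds its mean by $t$ with probability at most $e^{-cNt^2/\ell^2}$ [Mec, Theorem 5.17]. Here $\ell=CN^{-1/2}$, so $\mathbb P(g_D>t)\le e^{-ct^2N^2}$ for large $N$. This completes the proof. ∎
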